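\documentclass[prl,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}

\newcommand{\sect}[1]{\smallskip\noindent\textit{#1}.---\!}
\newcommand{\stmt}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Extremal Black Holes and an Exact Cardy Formula from the First Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Near an extremal black hole whose horizon has a vanishing one-cycle, the first law of thermodynamics is known to take the BTZ form at leading order. We integrate the first law in a finite neighbourhood of such a point. If the metric is analytic in the radial coordinate and the charges, and the angular velocity of the cycle is free to vary, the entropy is exactly $2\pi\sqrt{N_+}+2\pi\sqrt{N_-}$. Here $N_\pm$ are analytic functions of the charges whose linear terms give the Cardy formula. The proof uses no field equation, energy condition or entropy functional. As consequences, these black holes form a surface of codimension exactly two, at which two extremal branches meet, and the entropy on either branch fixes the limiting heat capacity coefficient on the other.
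\end{abstract}

\maketitle

\sect{Introduction} It has been known since the work of Bekenstein, Bardeen, Carter and Hawking \cite{BCH} that the mass $M$, charges $J_i$ and entropy $S$ of a stationary black hole obey
\be\label{first}
T\,dS=dM-\sum_{i=1}^n\Omega^i dJ_i\,.
\ee
The entropy is an integral over the horizon, with an integrand that depends on the theory \cite{Wald}. The temperature $T$ and the potentials $\Omega^i$ can instead be read off at a single point of the horizon, by formulae common to all theories. The mere existence of $S$ is therefore a theory independent condition on local data.

Microscopic accounts of $S$ often rest on the Cardy formula of a two dimensional conformal field theory (CFT) \cite{Cardy,SV}, a sum of two square roots. The BTZ black hole \cite{BTZ} has exactly this entropy, with the Brown-Henneaux central charge \cite{BH}. A similar split into left and right movers was noticed by Cveti\v{c} and Larsen for asymptotically flat black holes \cite{CL}, and has since been found in many explicit solutions \cite{CR,Hristov}.

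Extremal vanishing horizon (EVH) black holes \cite{SY}, on which a one-cycle of the horizon shrinks as $T\to0$, link general black holes to BTZ. Johnstone, Sheikh-Jabbari, Sim\'on and Yavartanoo \cite{JSSY} expanded \eqref{first} around them. Assuming an AdS$_3$ throat, they obtained at leading order
\be\label{btzlaw}
T\,dS=dE-\Omega\,dj\,,
\ee
where $E$ and $j$ are a shifted mass and angular momentum. This is the first law of BTZ, but it leaves the equation of state open: any relation $E=S^2f(j/S^2)$ satisfies it with $S\sim T$. Sadeghian, Sheikh-Jabbari, Vahidinia and Yavartanoo \cite{SSVY} later derived the AdS$_3$ and BTZ throats from the Einstein equations, under conditions on the matter stress tensor. The Cardy formula has been checked in several families \cite{SY,JSSY2,SadV,GJLLL}. All these results concern the leading order in the distance from the EVH point.

In this Letter we show that the integrability of \eqref{first} fixes the form of the entropy to all orders, in any theory of gravity. Our input is the analyticity of the solution along one radial line. The rest of the horizon may become singular, as it typically does in the EVH limit. The main result is Theorem 2. We first develop the method for extremal black holes of finite entropy.

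\sect{Black holes and integrability of the first law} Consider a family of stationary solutions labelled by $q=(M,J_i)$. In Boyer-Lindquist type coordinates,
\be\label{metric}
\begin{split}
ds^2={}&G_{ab}dx^adx^b+\frac{dz^2}{4h^2D}+g_{mn}d\theta^md\theta^n\\
&+\gamma_{IK}(d\phi^I-B^I_adx^a)(d\phi^K-B^K_bdx^b)\,,
\end{split}
\ee
where $D=-\det G$ and all functions depend on $z$, $\theta$ and $q$. The angles $\phi^I$ keep a finite size. When no cycle shrinks, $x^a$ is just $t$. When the cycle $\varphi$ shrinks, $x^a=(t,\varphi)$, and we write $J,\Omega$ for its angular momentum and velocity.

Horizons lie at zeros of $D$, at values of $z$ independent of $\theta$. The horizon generator $\xi$ has $\xi^t=1$ and $G_{ab}\xi^b=0$. Set $R=1$ when $x^a=t$ and $R=\sqrt{G_{\varphi\varphi}}$ otherwise, so that the squared lapse is $D/R^2$. Then, on the horizon,
\be\label{local}
T=\frac{h\,\partial_zD}{2\pi R}\,,\qquad \Omega^I=B^I_a\,\xi^a\,.
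\ee
An electric potential $\xi\cdot A=(A_a+A_IB^I_a)\xi^a$ has the same form as $\Omega^I$, so we let $I$ label the gauge fields as well.

We work near an extremal solution $q_0$ with horizon at $z=0$, and assume the following.

\smallskip\noindent(H1) At one value of $\theta$, the functions $G_{ab}$, $B^I_a$ and $h>0$ are real analytic in $(z,q)$ near $(0,q_0)$.

\noindent(H2) At $(0,q_0)$, $D=\partial_zD=0$ and $\partial_z^2D>0$.

\noindent(H3) Let $\cU$ be the set of nearby $q$ for which this zero splits into two real ones, with $R^2>0$ at the larger. These are the non-extremal black holes. Then $q_0$ is a limit point of $\cU$, and \eqref{first} holds on $\cU$ for some bounded function $S$.

\smallskip
Neighbourhoods of $q_0$ will be shrunk without comment. We use three standard facts on real analytic germs \cite{Ruiz}. By Weierstrass preparation, $D$ is a positive analytic function times a monic quadratic $P(z)$ with coefficients analytic in $q$. By Weierstrass division, every analytic function of $(z,q)$ equals $F_0(q)+zF_1(q)$ modulo $P$, for unique analytic $F_0,F_1$. Finally, germs factor uniquely into irreducibles.

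These will reduce \eqref{first} to terms $\alpha/\sqrt u$, with $u$ an analytic function and $\alpha$ an analytic one-form on the space of charges. Note that
\be
d\Big(\frac{\alpha}{\sqrt u}\Big)=\frac{X[u,\alpha]}{2u^{3/2}}\,,\quad X[u,\alpha]=2u\,d\alpha-du\wedge\alpha\,.
\ee
The first lemma integrates such a term when it is closed.

\stmt{Lemma 1} \emph{Let $u\not\equiv0$, $u(q_0)=0$, $\alpha(\partial_M)>0$ and $X[u,\alpha]=0$. Then $\alpha=\lambda\,df$ and $u=\lambda^2F(f)$, with $\lambda>0$, $f$ and $F$ analytic and $f(q_0)=0$. If moreover $\int df/\sqrt F$ stays bounded as $f\to0$ from a side where $F>0$, then
\be\label{lemma}
\alpha/\sqrt u=2\pi\sigma\,d\sqrt N\,,\qquad\sigma=\pm1\,,
\ee
where $N/u$ is analytic and positive and $\sigma\,\partial_MN>0$.}

\smallskip
To prove this, wedge $X=0$ with $\alpha$ to get $\alpha\wedge d\alpha=0$. The Frobenius theorem gives $\alpha=\lambda\,df$. Now $X=0$ reads $d(u/\lambda^2)\wedge df=0$, so $u=\lambda^2F(f)$. The integral is bounded only if the zero of $F$ is simple. With $\sigma=\mathrm{sgn}\,F'(0)$, termwise integration gives $\int_0^fdf/\sqrt F=\sigma\sqrt{\sigma f}\,H(f)$, with $H$ analytic and positive. Take $4\pi^2N=\sigma fH^2$. $\square$

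\smallskip
The second lemma says that a bounded entropy prevents $T$ from vanishing too fast.

\stmt{Lemma 2} \emph{Let $\rho,p_\pm$ be analytic, with $\cU=\{\rho>0,\ p_+p_-\neq0\}$. If $0<T\le C|p_\pm|\sqrt\rho$ on $\cU$ for both signs, then $p_\pm(q_0)\neq0$.}

\smallskip
Suppose instead that $p_+(q_0)=0$. Fix a small $\delta>0$ and points $q_k\to q_0$ in $\cU$. Vary the mass of $q_k$ at fixed $J_i$, and let $I_k$ be the largest open interval around $M_k$ on which $q\in\cU$ and $|M-M_0|<\delta$. By \eqref{first},
\be\label{bound}
\int_{I_k}\frac{dM}{T}\le2\sup|S|\,.
\ee
Below, $C$ denotes constants independent of $k$ and $\delta$.

No endpoint $M_*$ of $I_k$ is a zero of $p_+p_-$, since $T\le C|M-M_*|$ would make the integral diverge. Nor can $I_k$ reach $|M-M_0|=\delta$ for infinitely many $k$, since $T\le C(|M-M_k|+|q_k-q_0|)$ would make the integrals unbounded. For large $k$ both endpoints are thus zeros of $\rho$. As $\partial_M^2\rho$ is bounded, $\rho\le C|I_k|^2$ on $I_k$. Also $|p_+|\le C\delta$ there, so $T\le C\delta|I_k|$ and the integral is at least $1/(C\delta)$. This contradicts \eqref{bound} for small $\delta$. The same argument applies to $p_-$. $\square$

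\sect{Near-extremal systems with finite entropy} Let $x^a=t$.

\stmt{Theorem 1} \emph{Under (H1)--(H3), there are analytic functions $S_{\rm reg}$ and $N$ and a sign $\sigma$, with $\sigma\,\partial_MN>0$, such that $\cU=\{N>0\}$ and}
\be\label{fold}
S=S_{\rm reg}(q)+2\pi\sigma\sqrt{N(q)}\,.
\ee

To see this, complete the square in $P$. Then $D=\nu\,(w^2-u)$, with $\nu>0$, $w=z+w_0(q)$ and $u=u(q)$ vanishing at $q_0$. On $\cU=\{u>0\}$ the outer horizon is at $w=\sqrt u$, and $T=h\nu w/\pi$. Reducing $\pi(dM-B^I_tdJ_I)/(h\nu)$ to $\alpha+w\beta$ modulo $P$ gives
\be
dS=\alpha/\sqrt u+\beta\,,\qquad\alpha(\partial_M)>0\,,
\ee
with $\alpha,\beta$ analytic in $q$. Hence $X[u,\alpha]=-2u^{3/2}d\beta$ on $\cU$.

If $d\beta\not\equiv0$, squaring a non-zero component of this equation shows that every irreducible factor of $u$ has even multiplicity. Then $u=p^2$ with $p(q_0)=0$, which Lemma 2 forbids. So $\beta=dS_{\rm reg}$ and $X=0$, and Lemma 1 gives \eqref{fold}. $\square$

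\smallskip
Since $1/T=\partial_MS$, the temperature is analytic in $(\sqrt N,J_i)$, with a simple zero at $\sqrt N=0$. Therefore $M$, $S$ and $\Omega^i$ are analytic in $(T,J_i)$, and
\be\label{gap}
M=M_e(J_i)+\tfrac12\Gamma T^2+O(T^3)\,,\quad\Gamma=2\pi^2\partial_MN\neq0\,.
\ee
The heat capacity is $\Gamma T$ at leading order. The terms of order $T$ in \eqref{first} give $dS_e=k^idJ_i$ for the extremal entropy, with $k^i=-\partial_T\Omega^i|_{T=0}$. This law is known \cite{JSSY,HSS}, as is the quadratic behaviour of $M$. What Theorem 1 adds is that the extremal surface is necessarily smooth and $\Gamma$ finite and non-zero, with no genericity assumption on how the horizons split.

\sect{Near-extremal systems with vanishing entropy} Now let $x^a=(t,\varphi)$. On a horizon, $G=R^2(d\varphi-\Omega\,dt)^2$. If the cycle shrinks with $\Omega$ bounded, the whole matrix $G$ tends to zero. We thus call $q_0$ an EVH point if

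\smallskip\noindent(H4) $G_{ab}=0$ and $\partial_zG_{\varphi\varphi}>0$ at $(0,q_0)$.

\smallskip\noindent
Here $z$ plays the role of $r^2$ in \cite{JSSY}. We do not assume $S\sim T$, or even $S\to0$.

\stmt{Theorem 2} \emph{Under (H1)--(H4), exactly one of the following holds.}

\emph{(i) The limit of $\Omega$ at $q_0$ depends on the path. There are analytic functions $N_\pm$, vanishing at $q_0$, such that $(N_+,N_-,J_I)$ are coordinates, $\cU=\{N_+>0,\,N_->0\}$, and
\be\label{main}
S=S_0+2\pi\sigma_+\sqrt{N_+(q)}+2\pi\sigma_-\sqrt{N_-(q)}\,,
\ee
where $S_0$ is a constant and $\sigma_\pm$ are signs.}

\emph{(ii) $\Omega$ extends analytically to $q_0$, and $S=S_0+2\pi\sigma\sqrt{N(q)}$ with $N$ analytic and $\sigma\,\partial_MN>0$.}

\smallskip
In case (ii) the rotation of the throat is frozen. If $S$ is positive and tends to zero at $q_0$, then $S_0=0$ and all signs are $+1$.

The proof has three steps. First we bring $G$ to a normal form. Write $G\equiv G^0(q)+zG^1(q)$ modulo $P$. At $q_0$ we have $P=z^2$, so $G^0=0$ and $G^1=\partial_zG$, which is Lorentzian by (H2). Since $G^1_{\varphi\varphi}>0$, we can factor $G^1=2w_1e_+e_-$, where
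\be
e_\pm=d\varphi-\Omega_\pm dt\,,\qquad\Delta=\Omega_+-\Omega_->0\,,
\ee
and $w_1>0$ and $\Omega_\pm$ are analytic in $q$. Expanding $G^0$ in this basis,
\be\label{normal}
G\equiv u_+e_+^2+u_-e_-^2+2w\,e_+e_-\pmod P\,,
\ee
where $w=w_0+w_1z$, and $u_\pm,w_0$ are analytic functions of $q$ vanishing at $q_0$. The determinant of \eqref{normal} shows that $w^2-u_+u_-\equiv0$ modulo $P$. Being quadratic in $z$, it equals $w_1^2P$ by uniqueness of division. Thus
\be\label{Dnormal}
D=\nu\,(w^2-u_+u_-)\,,\qquad\nu>0\,.
\ee
There are two real zeros when $u_+u_->0$. If both $u_\pm$ are negative, \eqref{normal} gives $G_{\varphi\varphi}\le0$ at these zeros. Hence $\cU=\{u_+>0,\,u_->0\}$.

Second, we evaluate the first law. Put $s_\pm=\sqrt{u_\pm}$. The outer horizon is at $w=s_+s_-$, where $G=(s_+e_++s_-e_-)^2$. So $R=s_++s_-$ and, by \eqref{local},
\be\label{TOmega}
\Omega=\frac{s_+\Omega_++s_-\Omega_-}{s_++s_-}\,,\quad
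T=\frac{h\nu w_1}{\pi}\,\frac{s_+s_-}{s_++s_-}\,.
\ee
Define
\be
\vartheta_\pm=dM-\Omega_\mp dJ-(B^I_t+\Omega_\mp B^I_\varphi)\,dJ_I\,.
\ee
The right hand side of \eqref{first} is $(s_-\vartheta_++s_+\vartheta_-)/R$, so
\be
dS=\frac{\pi}{h\nu w_1}\Big(\frac{\vartheta_+}{s_+}+\frac{\vartheta_-}{s_-}\Big)\,.
\ee
The coefficients still depend on the position of the horizon. Reduce $\pi\vartheta_\pm/(h\nu w_1)$ to $\alpha^0_\pm+w\alpha^1_\pm$ modulo $P$, and use $w/s_\pm=u_\mp/s_\mp$. The result is
\be\label{split}
dS=\frac{\alpha_+}{\sqrt{u_+}}+\frac{\alpha_-}{\sqrt{u_-}}\,,\qquad\alpha_\pm=\alpha^0_\pm+u_\pm\alpha^1_\mp\,.
\ee
No approximation has been made, and $\alpha_\pm$ are analytic in $q$. At $q_0$ they are positive multiples of $\vartheta_\pm$. Hence $\alpha_\pm(\partial_M)>0$, and the two forms are independent on the $(M,J)$ plane.

Third, we impose integrability. With $X_\pm=X[u_\pm,\alpha_\pm]$, the form \eqref{split} is closed if and only if
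\be\label{closed}
u_-^{3/2}X_++u_+^{3/2}X_-=0\quad\text{on }\cU\,.
\ee

Suppose one of $X_\pm$ vanishes identically. Then so does the other, and Lemma 1 provides functions $f_\pm$ such that $(f_+,f_-,J_I)$ are coordinates. The set $\cU$ is a union of quadrants in $(f_+,f_-)$. On each of them, $S$ is a function of $f_+$ plus a function of $f_-$. Both are bounded because $S$ is, so \eqref{lemma} applies to both terms. It follows that $\cU$ is a single quadrant and that \eqref{main} holds. The ratio $s_+/s_-$ can approach any positive value at $q_0$, so the limit of $\Omega$ depends on the path. This is case (i).

Suppose neither vanishes identically. Squaring a non-zero component of \eqref{closed} shows that each irreducible germ divides $u_+$ and $u_-$ with multiplicities of equal parity. Let $\rho$ be the product of those with odd multiplicity. Then $u_\pm=p_\pm^2\rho$ up to non-vanishing factors. These have the same sign, because $u_\pm>0$ on $\cU$, and can be absorbed into $\rho$ and $p_\pm$. By \eqref{TOmega}, $T\le Cs_\pm$, so Lemma 2 gives $p_\pm(q_0)\neq0$. Then $s_+/s_-=|p_+/p_-|$ is analytic, and so is $\Omega$. Finally $dS=(\alpha_+/|p_+|+\alpha_-/|p_-|)/\sqrt\rho$, and Lemma 1 gives case (ii). $\square$

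\smallskip
We now draw the consequences of case (i). By \eqref{normal}, the cycle vanishes precisely on $\cE=\{N_+=N_-=0\}$. The EVH surface, allowed any codimension $k\ge2$ in \cite{JSSY}, thus has codimension exactly two. The entropy is constant along it, whatever the entropy functional. From here on we take $S_0=0$ and $\sigma_\pm=1$.

The surface $\cE$ is a graph $M=\bar M(J_I)$, $J=\bar J(J_I)$. On it, $G=2w\,e_+e_-+O(w^2)$, so $\nu=\Delta^2$ at $w=0$ and
\be\label{ell}
\alpha_\pm=\frac{\pi\ell}{\Delta}\,\vartheta_\pm\,,\qquad
\frac1{\ell^2}\equiv\frac18\,\partial_z^2g^{zz}=(h\Delta w_1)^2\,.
\ee
Both $\vartheta_\pm$ annihilate the tangent vectors of $\cE$, since they are proportional to $dN_\pm$ there. This requires
\be\label{grad}
B^I_t=\frac{\partial\bar M}{\partial J_I}\,,\qquad B^I_\varphi=-\frac{\partial\bar J}{\partial J_I}\qquad\text{on }\cE\,.
\ee
Let $E=M-\bar M(J_I)$ and $j=J-\bar J(J_I)$. These are the exact versions of the shifted charges in \eqref{btzlaw}. With $\Omega_\pm$ evaluated on $\cE$, define
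\be
L_\pm=(E-\Omega_\mp j)/\Delta\,,\qquad L_+-L_-=j\,.
\ee
Then $\alpha_\pm=\pi\ell\,dL_\pm$ on $\cE$, and therefore
\be\label{cardy}
N_\pm=\frac{c_\pm}{6}L_\pm+O(L^2)
\ee
for positive analytic functions $c_\pm(J_I)$. The leading term of \eqref{main} is the Cardy formula, and $S\sim T$ along any ray in the interior of $\cU$.

The corrections are constrained too. For $L_\pm\sim\epsilon^2$, scaling alone would allow an arbitrary function of $L_+/L_-$ at each order in $S$. By \eqref{main}, even powers of $\epsilon$ are absent, and order $\epsilon^{2m-1}$ brings at most $2(m+1)$ new coefficients.

The central charges have a geometric meaning. Comparing $\pi\,dN_\pm/\sqrt{N_\pm}$ with $\alpha_\pm/s_\pm$ gives
\be\label{geom}
s_\pm\simeq\frac{6\ell}{c_\pm}\sqrt{N_\pm}\,,\qquad
S\simeq\frac{\pi}{3\ell}\,(c_+s_++c_-s_-)\,,
\ee
up to relative errors $O(L)$. Since $R=s_++s_-$, we have $c_+=c_-$ if and only if $S$ is asymptotically proportional to the length $2\pi R$ of the cycle. Writing $S\simeq2\pi R/4G_3$ then yields $c_\pm=3\ell/2G_3$, the value of \cite{BH}. Unequal central charges are allowed, as they must be in theories with a gravitational Chern-Simons term \cite{KL}.

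The inner horizon is obtained by $s_-\to-s_-$. The two terms of \eqref{split} are separately exact, so this horizon obeys a first law as well, with signed $R$ and $T$ and with $S_{\rm in}=2\pi(\sqrt{N_+}-\sqrt{N_-})$. The product $SS_{\rm in}$ is analytic in the charges, and on $\cE$ its mass derivative is $2\pi^2(c_+-c_-)/3\Delta$. The inner first law \cite{CL,CR} and the link between the entropy product and $c_+-c_-$ \cite{Detournay} are here consequences of \eqref{first} on the outer horizon.

The boundary of $\cU$ consists of two extremal branches meeting on $\cE$. On the branch labelled $\pm$, where $N_\mp=0$, Eq.~\eqref{cardy} gives
\be\label{branches}
\frac{\partial M_e}{\partial J}\to\Omega_\pm\,,\qquad
\Big|\frac{\partial S_e^2}{\partial J}\Big|\to\frac{2\pi^2}{3}\,c_\pm
\ee
as $j\to0$. Near this branch \eqref{main} has the form \eqref{fold} with $N=N_\mp$, so \eqref{gap} gives $\Gamma_\pm\to\pi^2c_\mp/3\Delta$. Eliminating the central charges,
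\be\label{sumrule}
\lim_{j\to0}\Gamma_\pm=\frac1{2\Delta}\,\lim_{j\to0}\Big|\frac{\partial S_e^2}{\partial J}\Big|_{\text{branch }\mp}\,,
\ee
where $\Delta$ is the jump in the slope of $M_e(J)$ at $\cE$. The left hand side measures excitations above one branch. The right hand side involves only zero temperature solutions.

The throat geometry also follows, if the hypotheses hold on an open set of $\theta$. Fix $J_I$, and scale $z,E,j$ by $\epsilon^2$ and $t,\varphi$ by $1/\epsilon$. The values \eqref{grad} are independent of $\theta$, so a linear shift of $\phi^I$ removes them. The rest of $B^I_adx^a$ is $O(\epsilon)$. The quantities $\Omega_\pm$ and $\tau_\pm^2=6L_\pm/c_\pm$ are thermodynamic, hence independent of $\theta$. So is the limit of $\zeta=w/\ell^2$, which is affine in $z$ and equals $\pm\tau_+\tau_-$ at the two horizons. Equations \eqref{normal}, \eqref{Dnormal} and \eqref{geom} then give, as $\epsilon\to0$,
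\be
\begin{split}
ds^2=\ell(\theta)^2\Big[&\tau_+^2e_+^2+\tau_-^2e_-^2+2\zeta\,e_+e_-\\
&+\frac{d\zeta^2}{4(\zeta^2-\tau_+^2\tau_-^2)}\Big]+ds_\perp^2\,.
\end{split}
\ee
The bracket is the BTZ metric of unit radius. This is the geometry found in \cite{SSVY}, with (H1) and the first law taking the place of the Einstein equations.

\sect{Kerr-AdS black holes as a check} Take the solutions of \cite{GLPP} in $d=2n+1$ dimensions, with AdS radius $1/g$, direction cosines $\mu_i$ and $\Xi_i=1-g^2a_i^2>0$. Put $z=r^2$ and
\be
Y(z)=(1+g^2z)\prod_i(z+a_i^2)-2mz\,.
\ee
The metric is rational in $z$, with poles only at zeros of $Y$, $1+g^2z$ and $V=\sum_i\mu_i^2\prod_{k\neq i}(z+a_k^2)$. Only $g_{zz}=V/4Y$ has a pole at $Y=0$. The Killing block has determinant $-Y(\sum_i\mu_i^2/\Xi_i)\prod_i(\mu_i^2/\Xi_i)$.

The EVH point is $a_1=0$, $2m=\prod_{i>1}a_i^2>0$, with $\varphi=\varphi_1$ \cite{SadV}. There $V=2m\mu_1^2$ at $z=0$, the block $\gamma_{IK}$ is positive for generic $\mu_i$, and
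\be
Y=\frac{2m}{\ell_3^2}\,z^2+O(z^3)\,,\qquad\frac1{\ell_3^2}=g^2+\sum_{i>1}\frac1{a_i^2}\,.
\ee
Also $G_{\varphi\varphi}=\mu_1^2z$ and $G_{t\varphi}=0$, so $G_{tt}=O(z)$.

Let $Z=m\mathcal A_{d-2}/(2G_N\prod_i\Xi_i)$, where $\mathcal A_{d-2}$ is the volume of the unit sphere. The first law holds with \cite{GPP}
\be
\begin{gathered}
M=\frac Z{2\pi}\Big(\sum_i\frac1{\Xi_i}-\frac12\Big)\,,\qquad J_i=\frac{Za_i}{2\pi\Xi_i}\,,\\
S=\frac{Zr_+}{1+g^2r_+^2}\,.
\end{gathered}
\ee
The charges are good coordinates, since $(Z,J_i)$ are and $2\pi\,\partial_ZM|_{J_i}=\sum_i(1+g^2a_i^2)^{-1}-\frac12>0$. Thus (H1)--(H4) hold at generic $\mu_i$, although the EVH horizon is singular at $\mu_1=0$. As $\Omega\simeq a_1/r_+^2$ has no unique limit, case (i) applies.

We can confirm \eqref{main} directly. Because $Y(0)$ is a square, $P=z^2-\Sigma z+\Pi^2$, where $\Sigma=r_+^2+r_-^2$ and $\Pi=r_+r_-\simeq\ell_3a_1$ are analytic and $r_-$ carries the sign of $a_1$. The analytic functions
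\be
N_\pm=\frac{Z^2\,(\Sigma\pm2\Pi)(1\pm g^2\Pi)^2}{16\pi^2\,(1+g^2\Sigma+g^4\Pi^2)^2}
\ee
reproduce $S$ exactly. At linear order $N_+-N_-=Z\ell_3J_1/2\pi$. Hence $c_\pm=3Z\ell_3/\pi$, which equals $3\ell_3/2G_3$ for the three dimensional Newton constant computed in \cite{SadV}.

\sect{Weaker regularity} Hypothesis (H1) is an assumption about the family of solutions, and is not made in \cite{SSVY}. It fails when fields approach the extremal horizon with non-integer powers, as in \cite{HKS}, and we do not claim \eqref{main} in that case. Its leading term survives under either of two milder conditions.

The first makes no reference to the metric. Suppose that the entropy and charges in the expansion of \cite{JSSY} are jointly analytic in the $k$ parameters transverse to the EVH surface. In \eqref{btzlaw}, $S$ is then a non-zero linear form and $E,j$ are quadratic forms on $\mathbb R^k$. Assume that $dE\wedge dj\not\equiv0$, that $\Omega$ is not constant, and that there is an extremal point $v$, where $dE=\Omega_+dj$, with $(E,j)\neq0$.

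Equation \eqref{btzlaw} implies $dS\wedge dE\wedge dj=0$. In linear coordinates $(S,y)$, the linear maps $\nabla_yE$ and $\nabla_yj$ are thus parallel at every point. If either has two independent components, unique factorization in $\partial_rE\,\partial_sj=\partial_sE\,\partial_rj$ makes the two maps proportional. Then $S^2$ is a linear combination of $E$ and $j$, and $\Omega$ is constant, which is excluded. So both maps take values in one line, and $E,j$ depend only on $S$ and one more linear form.

The binary form $E-\Omega_+j$ has $v$ in its kernel, so it equals $\pm x_-^2$ for a linear form with $x_-(v)=0$. This forces $j(v)\neq0$, and completing the square gives $j=\pm x_+^2+\kappa x_-^2$. Both $x_\pm^2$ are now linear in $(E,j)$, while $S$ is linear in $x_\pm$. Up to signs, this is the Cardy formula.

The second condition allows non-analytic metrics. At fixed $J_I$, let $h$ be continuous and let $G_{ab}$ be $C^1$ in $(z,E,j)$, with invertible differential and Lorentzian $\partial_zG$ at a point obeying (H4). Scale $(z,E,j)$ by $\epsilon^2$. Then $dS/\epsilon$ converges, locally uniformly inside the black hole cone, to \eqref{split} with constant $\alpha_\pm$ and independent linear $u_\pm$. A locally uniform limit of exact forms is closed, so \eqref{closed} holds and forces $\alpha_\pm\propto du_\pm$. Integrating along rays gives \eqref{main} with linear $N_\pm$, up to an error $o(\epsilon)$.

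\sect{Comments on the microscopic picture} The Kerr/CFT proposal \cite{KerrCFT} assigns to an extremal black hole a chiral CFT with temperature $1/|k^\varphi|$ and central charge $3S_e|k^\varphi|/\pi^2$, where $k^\varphi=\partial_JS_e$. By \eqref{branches}, this central charge tends to $c_+$ on one branch and to $c_-$ on the other. Its agreement with the EVH/CFT central charge, seen in examples \cite{SY,JSSY2}, thus holds for every family in case (i). Equation \eqref{sumrule} says that the sector which is frozen on one branch, and supplies its heat capacity, carries the entropy on the other.

The two sectors persist beyond the decoupling limit. A quantum carrying charges $\delta q$ is emitted with Boltzmann factor $e^{-dS(\delta q)}$. By \eqref{main}, this equals
\be
\exp\Big(-\frac{\pi\,\delta N_+}{\sqrt{N_+}}\Big)\,\exp\Big(-\frac{\pi\,\delta N_-}{\sqrt{N_-}}\Big)
\ee
at a finite distance from $\cE$. In the classical thermodynamics, the only effect of the region outside the throat is an analytic change in the map from charges to levels.

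None of this constructs a dual CFT. It shows that for analytic EVH families the Cardy form of the entropy, and the matching of central charges, already follow from the first law. A test of the EVH/CFT proposal must therefore compute $c_\pm$ or the higher Taylor coefficients of $N_\pm$ microscopically, or go beyond classical thermodynamics.

\begin{thebibliography}{99}

\bibitem{BCH} J.~D.~Bekenstein, Phys.\ Rev.\ D {\bf 7}, 2333 (1973); J.~M.~Bardeen, B.~Carter and S.~W.~Hawking, Commun.\ Math.\ Phys.\ {\bf 31}, 161 (1973); S.~W.~Hawking, Commun.\ Math.\ Phys.\ {\bf 43}, 199 (1975).

\bibitem{Wald} R.~M.~Wald, Phys.\ Rev.\ D {\bf 48}, R3427 (1993).

\bibitem{Cardy} J.~L.~Cardy, Nucl.\ Phys.\ B {\bf 270}, 186 (1986).

\bibitem{SV} A.~Strominger and C.~Vafa, Phys.\ Lett.\ B {\bf 379}, 99 (1996).

\bibitem{BTZ} M.~Ba\~nados, C.~Teitelboim and J.~Zanelli, Phys.\ Rev.\ Lett.\ {\bf 69}, 1849 (1992).

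\bibitem{BH} J.~D.~Brown and M.~Henneaux, Commun.\ Math.\ Phys.\ {\bf 104}, 207 (1986); A.~Strominger, arXiv:hep-th/9712251.

\bibitem{CL} M.~Cveti\v{c} and F.~Larsen, Phys.\ Rev.\ D {\bf 56}, 4994 (1997).

\bibitem{CR} A.~Castro and M.~J.~Rodriguez, arXiv:1204.1284; M.~Cveti\v{c}, G.~W.~Gibbons, H.~L\"u and C.~N.~Pope, arXiv:1806.11134.

\bibitem{Hristov} K.~Hristov, arXiv:2304.07320.

\bibitem{SY} M.~M.~Sheikh-Jabbari and H.~Yavartanoo, arXiv:1107.5705.

\bibitem{JSSY} M.~Johnstone, M.~M.~Sheikh-Jabbari, J.~Sim\'on and H.~Yavartanoo, Phys.\ Rev.\ D {\bf 88}, 101503 (2013), arXiv:1305.3157.

\bibitem{SSVY} S.~Sadeghian, M.~M.~Sheikh-Jabbari, M.~H.~Vahidinia and H.~Yavartanoo, arXiv:1504.03607; arXiv:1512.06186.

\bibitem{JSSY2} M.~Johnstone, M.~M.~Sheikh-Jabbari, J.~Sim\'on and H.~Yavartanoo, arXiv:1301.3387.

\bibitem{SadV} S.~Sadeghian and M.~H.~Vahidinia, arXiv:1703.01771.

\bibitem{GJLLL} K.~Goldstein, V.~Jejjala, Y.~Lei, S.~van Leuven and W.~Li, arXiv:1910.14293.

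\bibitem{Ruiz} J.~M.~Ruiz, \emph{The Basic Theory of Power Series} (Vieweg, 1993).

\bibitem{HSS} K.~Hajian, A.~Seraj and M.~M.~Sheikh-Jabbari, JHEP {\bf 03} (2014) 014.

\bibitem{KL} P.~Kraus and F.~Larsen, arXiv:hep-th/0508218; S.~N.~Solodukhin, arXiv:hep-th/0509148.

\bibitem{Detournay} S.~Detournay, Phys.\ Rev.\ Lett.\ {\bf 109}, 031101 (2012); B.~Chen, S.-x.~Liu and J.-j.~Zhang, arXiv:1206.2015.

\bibitem{GLPP} G.~W.~Gibbons, H.~L\"u, D.~N.~Page and C.~N.~Pope, arXiv:hep-th/0404008.

\bibitem{GPP} G.~W.~Gibbons, M.~J.~Perry and C.~N.~Pope, arXiv:hep-th/0408217.

\bibitem{HKS} G.~T.~Horowitz, M.~Kolanowski and J.~E.~Santos, arXiv:2210.02473.

\bibitem{KerrCFT} M.~Guica, T.~Hartman, W.~Song and A.~Strominger, Phys.\ Rev.\ D {\bf 80}, 124008 (2009).

\end{thebibliography}

\end{document}
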